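\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\nopagebreak\smallskip}
\allowdisplaybreaks[4]

\begin{document}

\title[On the role of the cost of dispersal]{On the role of the cost of dispersal in nonlocal Fisher-KPP competition: exclusion patterns and universal dynamics}
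\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine which outcomes are possible in the competition system
$$ \partial_tu_i=\frac{1}{\eps_i^m}(J_{\eps_i}\ast u_i-u_i)+u_i\Big(a(x)-\sum_{j=1}^nu_j\Big)\text{ in }\R^N, $$
whose phenotypes share a habitat and a dispersal budget and differ only in their ranges of dispersal $\eps_i$. If $m\geq2$ and $J$ is radially nonincreasing, the longer of two ranges wins in every habitat. If $0<m<2$ and $N\geq2$, we prove that selection on the range has no preferred direction. For any fixed distinct ranges, a directed graph records the pairwise exclusions in some habitat if and only if it is acyclic. Moreover, any three phenotypes reproduce, in a suitable habitat, any flow on any closed manifold, up to an arbitrarily small $C^1$ error and on an asymptotically stable invariant set. In particular, they can coexist periodically or chaotically, although the habitat does not depend on time. The proof rests on a homogenization theorem by which a single habitat gives each phenotype an independently prescribed growth rate.
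\end{abstract}

\subjclass[2020]{92D25, 45K05, 35B27, 37L25}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Biological context}
Dispersal is costly. An organism with limited resources must compromise between sending many offspring a short way and sending a few of them far. Hutson, Martinez, Mischaikow and Vickers \cite{Hutson} built this compromise into the nonlocal Fisher-KPP equation by means of a \emph{dispersal budget}. Suppose that a jump $z$ costs $|z|^m$ and that jumps are distributed according to $J_\eps(z)=\eps^{-N}J(z/\eps)$. A fixed budget then forces the rate of jumps to be proportional to $\eps^{-m}$, so a population with range of dispersal $\eps$ and local growth rate $a(x)$ obeys
\begin{align}
\partial_tu=\frac{1}{\eps^m}(J_\eps\ast u-u)+u(a-u)\text{ in }\R^N. \label{KPP}
\end{align}

The effect of the cost on persistence was analyzed by Berestycki, Coville and Vo \cite{BCV} and by Brasseur \cite{Brasseur}; see also \cite{SLY}. When $0<m<2$, and under suitable assumptions, the population persists and its density approaches $a^+$ both as $\eps\to\infty$ \cite{BCV} and as $\eps\to0^+$ \cite{Brasseur}. Persistence alone therefore does not single out a strategy. To compare strategies one has to let them compete, as proposed in \cite{Hutson} and \cite[Section 2]{BCV}. This leads to the system
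\begin{align}
\partial_tu_i=\frac{1}{\eps_i^m}(J_{\eps_i}\ast u_i-u_i)+u_i\Big(a-\sum_{j=1}^nu_j\Big)\text{ in }\R^N,\qquad 1\leq i\leq n, \label{SYS}
\end{align}
and to the question for which the model was designed:
\begin{center}
\emph{Given the cost of displacement, which range of dispersal}\\
\emph{does competition select?}
\end{center}
\smallskip

When two phenotypes differ only in their \emph{rate} of dispersal, the answer does not depend on the habitat: the slower one is selected \cite{Hastings,Dockery,Hutson} (see \cite{CL} for more phenotypes). For the \emph{range}, the results that we know of are asymptotic. On a bounded domain and at constant cost, Hutson \emph{et al.} found that the shorter of two small ranges and the longer of two large ranges are selected. Berestycki \emph{et al.} observed that a resident can be invaded by very long ranges if $m>0$ and by very short ranges if $m<2$. They also suggested that $\eps=\infty$ is evolutionarily stable when $m=2$. On a bounded domain, Bai and Li \cite{BaiLi} reduced the contest between two phenotypes to the signs of two invasion exponents. These results leave open which signs occur for given ranges, and what happens with three phenotypes.

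We answer both questions for $0<m<2$ and $N\geq2$. We show that \emph{the only law obeyed by pairwise exclusion is the absence of cycles}, and that \emph{three phenotypes are capable of any dynamics}. We also show that the quadratic cost is the threshold at which selection acquires a direction.

\subsection{Assumptions and main results}
The ranges $\eps_1,\dots,\eps_n>0$ are always distinct, and our standing assumption on the kernel is
\begin{align}
\left\{\begin{array}{l}
J\in L^1(\R^N)\text{ is a radial probability density}\\
\text{with }M_2(J):=\int_{\R^N}J(z)|z|^2\dd z<\infty.
\end{array}\right. \label{HYP:J}
\end{align}
As in \cite{BCV,Brasseur}, the ecological niche is bounded. Precisely, a \emph{habitat} is a function
\begin{align}
a\in C(\R^N)\cap L^\infty(\R^N)\text{ such that }\limsup_{|x|\to\infty}a(x)<0. \label{HYP:A}
\end{align}
System \eqref{SYS} is an ordinary differential equation in $X^n$, where $X:=L^2(\R^N)\cap C_0(\R^N)$. A \emph{positive solution} is a solution in $X^n$ whose components are all nonnegative and nontrivial.

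Phenotype $i$ is \emph{viable} if \eqref{KPP} with $\eps=\eps_i$ has a bounded positive steady state. This state is then unique (Lemma~\ref{LE:SINGLE}) and we denote it by $\theta_i$. Consider two viable phenotypes $i\neq j$ in the absence of the others. We say that $j$ \emph{excludes} $i$ if every positive solution $(u_i,u_j)$ converges in $L^2$ to $(0,\theta_j)$ as $t\to\infty$. We say that they \emph{coexist} if all positive solutions converge in $L^2$ to one steady state with two positive components.
\smallskip

Our first result lists all the possible patterns of exclusion.

\begin{theo}\label{TH:GRAPH}
Let $N\geq2$ and $0<m<2$. Assume \eqref{HYP:J} and fix $\eps_1,\dots,\eps_n$. For a directed graph $\mathcal{G}$ on $\{1,\dots,n\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal{G}$ has no directed cycle;
\item[(ii)] there is a habitat in which all phenotypes are viable and $j$ excludes $i$ exactly when $j\to i$ is an arrow of $\mathcal{G}$.
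\end{enumerate}
Moreover, the habitat can then be chosen smooth and such that any two phenotypes not joined by an arrow coexist.
\end{theo}

\begin{remark}
In particular, each of the $n!$ orderings of the ranges is the competitive hierarchy of some habitat, and any intermediate range can exclude each of the others. Exclusion need not even be transitive. The implication (ii)$\Rightarrow$(i) holds for all $m\geq0$ and $N\geq1$, because \emph{the winner always has the larger value of} $\int\theta_i^3$.
\end{remark}

Since cyclic dominance is impossible, one might expect larger communities to settle at an equilibrium. Our second result shows that this already fails for $n=3$.

\begin{theo}\label{TH:UNIV}
Let $N\geq2$, $0<m<2$ and $n=3$. Assume \eqref{HYP:J} and fix $\eps_1,\eps_2,\eps_3$. Let $Y$ be a smooth vector field on a compact smooth manifold $\cM$ without boundary, and let $\mathcal{U}$ be a $C^1$ neighborhood of $Y$. Then there exist a smooth habitat $a$, a vector field $\widetilde{Y}\in\mathcal{U}$, a number $c>0$ and a $C^1$ embedding $\iota:\cM\to X^3$ such that:
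\begin{enumerate}
\item[(i)] $t\mapsto\iota(\xi(ct))$ is a positive solution to \eqref{SYS} for every trajectory $\xi$ of $\widetilde{Y}$;
\item[(ii)] $\iota(\cM)$ is asymptotically stable in $X^3$.
\end{enumerate}
\end{theo}

\begin{remark}
Hyperbolic attractors persist under $C^1$ perturbations. Hence three given phenotypes can coexist at arbitrarily many stable equilibria, on a stable periodic orbit, or on a chaotic attractor of arbitrarily large dimension. Only $a$ is chosen; the kernel, the cost and the ranges are prescribed. Two phenotypes would not suffice, since they generate an order-preserving system; see also Proposition~\ref{PR:TWO}.
\end{remark}

Smale \cite{Smale} realized arbitrary dynamics in competition equations by choosing both the number of species and the nonlinearity. For parabolic equations, realization theorems go back to Pol\'a\v{c}ik \cite{Polacik}, Dancer and Pol\'a\v{c}ik \cite{DP} and Vakulenko \cite{Vakulenko}. In Theorem~\ref{TH:UNIV} there are three ecologically identical competitors, and the nonlinearity is the logistic one.

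Our last result shows that the interval $0<m<2$ is sharp in both theorems.

\begin{theo}\label{TH:QUAD}
Let $N\geq1$ and $\eps_1<\eps_2$. Assume \eqref{HYP:J}.
\begin{enumerate}
\item[(i)] Let $m\geq2$, and suppose that $N\geq3$ or that $J$ is radially nonincreasing. In every habitat where phenotype $1$ is viable, phenotype $2$ is viable and excludes it.
\item[(ii)] Let $m=0$, and suppose that $\widehat{J}(\xi)$ is a strictly decreasing function of $|\xi|$, as for a Gaussian. Then the same holds with the two phenotypes exchanged.
\end{enumerate}
\end{theo}

Part (i) gives a global form to the suggestion made in \cite{BCV} for the quadratic cost.

\begin{remark}
We do not know whether Theorems~\ref{TH:GRAPH} and~\ref{TH:UNIV} hold for $N=1$ or for kernels with infinite variance. The habitats that we construct are fragmented on several scales, and we make no claim about typical habitats.
\end{remark}

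\subsection{Strategy of proof}
The difficulty is that a single function $a$ has to control $n$ equations. Each phenotype has a jump rate and an effective diffusivity,
\begin{align}
\kappa_i:=\eps_i^{-m}\quad\text{and}\quad d_i:=\frac{M_2(J)}{2N}\,\eps_i^{2-m}. \label{KD}
\end{align}
We scatter hostile spots, or \emph{traps}, over a large region. Traps much smaller than the ranges cause an effective mortality proportional to $\kappa_i/(\kappa_i+\sigma)$, where $\sigma$ measures their depth. They harm those who jump often. Traps much larger than the ranges cause a mortality proportional to $d_i/(d_i+\sigma)$, and harm those who diffuse fast. The second effect is a version of the ``strange term'' of Cioranescu and Murat \cite{CM}; see also \cite{Kaizu}. Now the budget says exactly that
\begin{align}
(2-m)\log\kappa_i+m\log d_i\ \text{ does not depend on }i. \label{BUDGET}
\end{align}
When both coefficients are positive, that is when $0<m<2$, we deduce from \eqref{BUDGET} that mixtures of traps produce every vector of $n$ mortalities, up to a common constant. Thus \emph{one habitat can imitate $n$ unrelated habitats, one for each phenotype}. This is proved in Section~\ref{SE:HAB}.

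In Section~\ref{SE:RED}, we use this freedom to split each phenotype into colonies living on a network of sites. This is in the spirit of Colin de Verdi\`ere's approximation of graph Laplacians \cite{CdV}, and it reduces \eqref{SYS} to a finite-dimensional system. In Section~\ref{SE:PROOF}, we choose the network. For Theorem~\ref{TH:UNIV}, the proportions of the first two phenotypes serve as slow variables, and the third phenotype acts as the hidden layer of a neural network. The use of fast-slow neural networks to realize vector fields is an idea that we take from \cite{Vakulenko}.

\subsection{Notations}
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$, $\|\cdot\|_p$ for the norm of $L^p$, and $\|f\|_X=\|f\|_2+\|f\|_\infty$. The same symbols are used for $n$-tuples of functions. The Fourier transform is normalized so that $\widehat{J}(0)=1$. We set $K_i:=\kappa_iJ_{\eps_i}$ and $L_if:=K_i\ast f-\kappa_if$ and, for $h\in L^\infty(\R^N)$,
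$$ \lambda_i(h):=\sup\big\{\langle L_if+hf,f\rangle\ ;\ \|f\|_2=1\big\}. $$
The vector $(1,\dots,1)\in\R^n$ is denoted by $\mathbf{1}$. The set of nonnegative, bounded, measurable functions on $\R^N$ with compact support is denoted by $\mathscr{B}$. The classical results on invariant manifolds that we need are stated in the Appendix.

\section{Preliminaries}\label{SE:PRE}

This section describes the dynamics of one or two phenotypes. Here $N\geq1$, $m\geq0$ and $a$ is any habitat. We begin with three elementary facts.

First, $J\ast J$ is bounded below by a positive constant near the origin, because the self-convolution of $\min\{J,1\}$ is continuous and positive at $0$. By iteration, a bounded nonnegative solution to $L_iz+hz=0$, with $h$ bounded, is positive everywhere unless it vanishes a.e. Likewise, positive solutions to \eqref{SYS} are positive everywhere for $t>0$.

Second, choose $\ell>0$ and $0\leq\chi\in C_c(\R^N)$ with $a\leq\chi-\ell$. The Neumann series shows that $(\ell-L_i)^{-1}$ preserves order and that $\Psi_i:=(\ell-L_i)^{-1}\chi\in L^1\cap C_0$. Hence, if $0\leq u\leq M$ and $\partial_tu\leq L_iu+au$, then
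\begin{align}
u(t)\leq e^{-\ell t}e^{tL_i}u(0)+M\Psi_i. \label{TAIL}
\end{align}
So bounded nonnegative steady states are integrable and vanish at infinity, and a positive solution that converges pointwise also converges in $L^2$.

Third, let $z>0$ and $h$ be bounded with $L_iz+hz=0$. Expanding the square gives
\begin{align}
\langle L_if+hf,f\rangle=-\frac12\iint K_i(x-y)\,\frac{\big(f(x)z(y)-f(y)z(x)\big)^2}{z(x)z(y)}\dd x\dd y\quad\text{for }f\in L^2. \label{GS}
\end{align}
In particular, $\lambda_i(h)\leq0$.

\begin{lemma}\label{LE:REG}
Let $K\in L^1$, $b\in C\cap L^\infty$ and $f\in L^2$. If $f=b\,(K\ast f)$, then $f\in X$.
\end{lemma}
\begin{proof}
Write $K=K'+K''$ with $K'\in C_c$ and $\|b\|_\infty\|K''\|_1<1$. Then $f-b\,(K''\ast f)=b\,(K'\ast f)\in X$. The Neumann series which inverts the left-hand side converges both in $L^2$ and in $X$.
\end{proof}

\begin{lemma}\label{LE:SUB}
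Let $h$ be a habitat with $\lambda_i(h)>0$. Then there exist $\mu>0$ and a nontrivial, nonnegative $\varphi\in C_c(\R^N)$ such that $L_i\varphi+h\varphi\geq\mu\varphi$.
\end{lemma}
\begin{proof}
If $\sup h>\kappa_i$, take $\mu$ small and any $\varphi$ supported in $\{h>\kappa_i+\mu\}$. Suppose now that $h\leq\kappa_i$, and let $E$ be the complement of a ball such that $h\leq0$ on $E$. The operator $L_i+h$ is a compact perturbation of the nonpositive operator $f\mapsto\one_E\,K_i\ast(\one_Ef)+(h-\kappa_i)f$. Hence $\lambda:=\lambda_i(h)$ is an eigenvalue. It has an eigenfunction $f\geq0$, since taking absolute values does not decrease the quadratic form. By Lemma~\ref{LE:REG}, $f\in X$, and $f>0$.

Let $\varphi:=(f-\tau)^+$ with $\tau>0$ small. Where $\varphi=0$, we have $L_i\varphi\geq0$. Where $\varphi>0$, we have $L_i\varphi+h\varphi\geq\lambda f-\tau h\geq\lambda\varphi/2$, because $\{h>0\}$ is bounded.
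\end{proof}

\begin{lemma}\label{LE:SINGLE}
Phenotype $i$ is viable if and only if $\lambda_i(a)>0$. In this case $\theta_i$ is unique and belongs to $L^1\cap C_0$. Moreover, the solution $\overline{u}_i$ to \eqref{KPP} with $\eps=\eps_i$ starting from a constant $M\geq\sup a$ decreases to $\theta_i$ locally uniformly.
\end{lemma}
\begin{proof}
Let $\theta$ be a bounded positive steady state. It is continuous, being the positive root of $\theta^2+(\kappa_i-a)\theta=K_i\ast\theta$. By \eqref{TAIL}, it belongs to $L^1\cap C_0$, and evaluating the equation at a maximum point gives $\theta\leq\sup a$. Also $\langle L_i\theta+a\theta,\theta\rangle=\int\theta^3>0$, so $\lambda_i(a)>0$.

Conversely, if $\lambda_i(a)>0$, then small multiples of the function in Lemma~\ref{LE:SUB} are sub-solutions. So $\overline{u}_i$ decreases to a positive steady state $\theta_i$, locally uniformly by Dini's theorem. Any other $\theta$ satisfies $\theta\leq\theta_i$ and, by the symmetry of $L_i$, $\int\theta_i\theta(\theta_i-\theta)=0$. Hence $\theta=\theta_i$.
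\end{proof}

The next statement is the counterpart in $\R^N$ of a theorem of Bai and Li \cite{BaiLi}, which builds on the work of He and Ni \cite{HeNi}. The cubic integral inequality in the proof comes from these papers.

\begin{prop}\label{PR:TWO}
Suppose that phenotypes $1$ and $2$ are viable and that $\lambda_2(a-\theta_1)>0$.
\begin{enumerate}
\item[(i)] If $\lambda_1(a-\theta_2)\leq0$, then $2$ excludes $1$.
\item[(ii)] If $\lambda_1(a-\theta_2)>0$, then $1$ and $2$ coexist.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(u_1,u_2)$ be a positive solution, and take $M$ so large that $u_i\leq\overline{u}_i$. Let $\mu$ and $\varphi$ be given by Lemma~\ref{LE:SUB} for $L_2$ and $h=a-\theta_1$. Choose $T>0$ such that $\overline{u}_1(T)\leq\theta_1+\mu/2$ on the support of $\varphi$, and then $\tau>0$ such that $\tau\varphi\leq\min\{\mu/2,u_2(T)\}$. By the comparison principle for two competitors, the solution starting from $(\overline{u}_1(T),\tau\varphi)$ has a nonincreasing first component and a nondecreasing second component. Its pointwise limit $(u,v)$ is a bounded steady state, and
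$$ \limsup_{t\to\infty}u_1\leq u,\qquad\liminf_{t\to\infty}u_2\geq v>0. $$
In case (ii), the symmetric construction gives a steady state $(u',v')$ with $0<u'\leq\liminf u_1$ and $\limsup u_2\leq v'$. In case (i), we set $(u',v'):=(0,\theta_2)$. In both cases $p:=u-u'$ and $q:=v'-v$ are nonnegative, and it suffices to prove that they vanish a.e. Indeed, convergence in $L^2$ then follows from \eqref{TAIL}. Any two positive solutions have the same limit, since the same $M$, $T$ and $\tau$ can be used for both.

Let $z\geq z'>0$ belong to $L^1\cap L^\infty$ and solve $L_iz+hz=0=L_iz'+h'z'$, with $h$ and $h'$ bounded. By symmetry, $\int(h'-h)zz'=0$. Setting $D:=z(x)z'(y)-z(y)z'(x)$, we get from \eqref{GS} that
\begin{align}
\int(h'-h)z^2=-\frac12\iint\frac{K_i(x-y)D^2}{z'(x)z'(y)},\qquad\int(h'-h)z'^2=\frac12\iint\frac{K_i(x-y)D^2}{z(x)z(y)}. \label{DD}
\end{align}
Therefore $\int(h'-h)(z-z')^2\leq0$. Applied to $v'\geq v$, this gives $\int(q-p)q^2\leq0$. In case (ii), applied to $u\geq u'$, it gives $\int(p-q)p^2\leq0$. The last inequality also holds in case (i), where the integral equals $\langle L_1u+(a-\theta_2)u,u\rangle$. Adding, we obtain
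$$ \int(p-q)^2(p+q)\leq0. $$
Hence $p=q$ a.e. By \eqref{DD}, the ratio $v/v'$ is then invariant under a set of translations of positive measure. Such a set generates $\R^N$, so $v/v'$ is constant. Similarly, $u'$ is a multiple of $u$. If $p=q$ were nontrivial, $u$ and $v$ would both be positive multiples of $u+v$. Then $u+v=\theta_1=\theta_2$ a.e., and \eqref{GS} would give $\lambda_2(a-\theta_1)\leq0$, a contradiction.
\end{proof}

\section{Construction of the habitats}\label{SE:HAB}

In this section and the next, $N\geq2$ and $0<m<2$. We work on a length scale $1/\eta\gg1$, on which the dispersal operators become
$$ L_i^\eta f:=\eta^{-2}\kappa_i(J_{\eta\eps_i}\ast f-f). $$
By \eqref{HYP:J}, the symbol $\psi_i^\eta$ of $-L_i^\eta$ satisfies, for some $c>0$,
\begin{align}
c\min\{|\xi|^2,\eta^{-2}\}\leq\psi_i^\eta(\xi)\leq d_i|\xi|^2,\qquad\lim_{\eta\to0^+}\psi_i^\eta(\xi)=d_i|\xi|^2. \label{SYMB}
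\end{align}
Our goal is the following homogenization theorem.

\begin{prop}\label{PR:HAB}
Let $B$ be a ball, $M_0\geq0$, and $V_1,\dots,V_n\in L^\infty(B)$ with $V_i\leq M_0$. Let $A_i:=d_i\Delta+V_i$ with Dirichlet conditions on $\partial B$, and extend $e^{tA_i}$ by zero to $L^2(\R^N)$. Then there exist $\eta_k\to0$ and smooth habitats $a_k$, uniformly bounded from above, such that the operators $A_{i,k}:=L_i^{\eta_k}+a_k$ satisfy, for every $i$,
\begin{align}
\|e^{tA_{i,k}}-e^{tA_i}\|_{L^2\to L^2}\to0\ \text{ locally uniformly in }t>0. \label{NORM}
\end{align}
Moreover, for all $f\in X$ and $0\leq t\leq1$,
\begin{align}
\|e^{tA_{i,k}}f\|_X\leq C_0\|f\|_X,\qquad\|e^{A_{i,k}}f\|_\infty\leq C_0\|f\|_2+\tfrac14\|f\|_\infty, \label{SUP}
\end{align}
where $C_0$ depends only on $N$, $M_0$ and $d_1,\dots,d_n$.
\end{prop}

For self-adjoint operators on $L^2(\R^N)$ with a common upper bound, we write $A_k\to A$ if the resolvents converge strongly. This convergence is metrizable, so diagonal arguments apply. By the Neumann series, it implies $A_k+w_k\to A+w$ whenever $w_k\to w$ boundedly a.e.

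We will use the following criterion. Let $A_k\leq0$ and $A=d\Delta-W$ with $W\in\mathscr{B}$. Then $A_k\to A$ provided that, for each $f$ in a dense subset of $H^2(\R^N)$, there are $f_k\in D(A_k)$ such that
\begin{align}
\|f_k-f\|_2\to0,\qquad|\langle A_kf_k-Af,z\rangle|\leq o(1)\,\langle z-A_kz,z\rangle^{1/2}\ \text{ for all }z\in D(A_k). \label{CRIT}
\end{align}
Indeed, $z:=f_k-(1-A_k)^{-1}(1-A)f$ solves $z-A_kz=f_k-f-(A_kf_k-Af)$, and testing with $z$ gives $z\to0$.

\subsection{Small and large traps}

\begin{lemma}[Small traps]\label{LE:SMALL}
Let $W_i:=\sum_j\rho_j\,\kappa_i\sigma_j/(\kappa_i+\sigma_j)$ be a finite sum with $\rho_j\in\mathscr{B}$ and $\sigma_j>0$. Then there exist $\eta_k\to0$ and $w_k\in\mathscr{B}$ such that $L_i^{\eta_k}-w_k\to d_i\Delta-W_i$ for every $i$.
\end{lemma}
\begin{proof}
Let $\eta$ be so small that $\eta^2\sum_j\rho_j\leq1$. For $\ell>0$, let $E_j$ be the set of those $x$ for which the fractional part of $x_1/\ell$ lies in
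$$ \Big[\,\eta^2\sum_{j'<j}\rho_{j'}(x),\ \eta^2\sum_{j'\leq j}\rho_{j'}(x)\Big). $$
These sets are disjoint and bounded, and $\one_{E_j}\rightharpoonup\eta^2\rho_j$ weakly-$\ast$ as $\ell\to0^+$. (This is clear for simple functions $\rho_j$, and follows in general by uniform approximation.) Given $f\in C_c^\infty(\R^N)$, set
$$ w:=\eta^{-2}\sum_j\sigma_j\one_{E_j},\qquad\widetilde{f}:=f\Big(1-\sum_j\frac{\sigma_j}{\kappa_i+\sigma_j}\one_{E_j}\Big). $$
Since $(\eta^{-2}\kappa_i+w)\widetilde{f}=\eta^{-2}\kappa_if$, we have
$$ (L_i^\eta-w)\widetilde{f}=L_i^\eta f-\sum_j\frac{\kappa_i\sigma_j}{\kappa_i+\sigma_j}\,J_{\eta\eps_i}\ast\big(\eta^{-2}\one_{E_j}f\big). $$
Convolution with an integrable function is compact on $L^2$ functions supported in a fixed ball. So, as $\ell\to0^+$, the right-hand side converges in $L^2$ to $L_i^\eta f-J_{\eta\eps_i}\ast(W_if)$. By \eqref{SYMB}, this tends to $d_i\Delta f-W_if$ as $\eta\to0^+$. Moreover, $\limsup_{\ell\to0^+}\|\widetilde{f}-f\|_2=O(\eta)$. If $\ell$ is chosen small enough in terms of $\eta$, then \eqref{CRIT} holds for all $i$ and all $f$ in a countable subset of $C_c^\infty$ that is dense in $H^2$.
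\end{proof}

\begin{lemma}[Large traps]\label{LE:LARGE}
Let $\rho>0$ and $0\leq s\in C_c^\infty(\R^N)$. Then there exist $w_r\in\mathscr{B}$ such that, for every $d>0$,
$$ d\Delta-w_r\to d\Delta-\rho\,\frac{d\,s}{d+s}\quad\text{as }r\to0^+. $$
\end{lemma}
\begin{proof}
Let $\Gamma(|x|)$ be the fundamental solution of $-\Delta$. Since $N\geq2$, we have $\Gamma(r)\to\infty$ as $r\to0^+$. On the unit torus, let $\mu_r$ be the uniform probability density on the shell $\{r<|x|<r+r^2\}$, and let $\zeta_r$ be the solution with zero mean to $-\Delta\zeta_r=\mu_r-1$. The Green function of the torus differs from $\Gamma$ by a bounded term. So Newton's theorem gives
$$ \zeta_r(x)=\int\Gamma\big(\max\{|x|,|y|\}\big)\,\mu_r(y)\dd y+O(1)\quad\text{for }x\in[-\tfrac12,\tfrac12]^N. $$
Therefore $\zeta_r/\Gamma(r)$ tends to $0$ boundedly a.e., and it equals $1+o(1)$ uniformly on the shell.

Set $\ell:=(\rho\,\Gamma(r))^{-1/2}$, $\mu(x):=\mu_r(x/\ell)$ and $Z(x):=\zeta_r(x/\ell)/\Gamma(r)$. Then
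$$ -\Delta Z=\rho(\mu-1),\qquad Z\to0\text{ in }L^2_{\mathrm{loc}},\qquad\sup_{\{\mu>0\}}|Z-1|\to0. $$
Let $w_r:=\rho s\mu$, whose integral stays bounded. Given $f\in C_c^\infty$, let $g:=sf/(d+s)$ and $f_r:=f-gZ$. Using $d\,g=s(f-g)$, we find
$$ (d\Delta-w_r)f_r-(d\Delta f-\rho\,d\,g)=d\,Z\Delta g-2d\,\mathrm{div}(Z\nabla g)+w_r\,g\,(Z-1). $$
Tested against $z\in H^2$, the first two terms on the right are $o(1)\|z\|_{H^1}$. By the Cauchy-Schwarz inequality, the last one is $o(1)(\int w_rz^2)^{1/2}$. This proves \eqref{CRIT}.
\end{proof}

The dispersal budget enters the proof only through the next lemma.

\begin{lemma}\label{LE:CONE}
The convex cone generated by $\pm\mathbf{1}$ and by the vectors
$$ \Big(\frac{\kappa_i}{\kappa_i+\sigma}\Big)_{1\leq i\leq n}\quad\text{and}\quad\Big(\frac{d_i}{d_i+\sigma}\Big)_{1\leq i\leq n},\qquad\sigma>0, $$
is the whole of $\R^n$.
\end{lemma}
\begin{proof}
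If not, the cone lies in a closed half-space. So there is $c\in\R^n\setminus\{0\}$ with $\sum_ic_i=0$ and
$$ F(\sigma):=\sum_i\frac{c_i\kappa_i}{\kappa_i+\sigma}\geq0,\qquad G(\sigma):=\sum_i\frac{c_id_i}{d_i+\sigma}\geq0\qquad\text{for all }\sigma>0. $$
As $\sum_ic_i=0$, we have $F(\sigma)/\sigma=-\sum_ic_i/(\kappa_i+\sigma)$, whose integral over $(0,\infty)$ is $\sum_ic_i\log\kappa_i$. The same computation applies to $G$. By \eqref{BUDGET},
$$ \int_0^\infty\big((2-m)F(\sigma)+m\,G(\sigma)\big)\frac{\mathrm{d}\sigma}{\sigma}=\sum_ic_i\big((2-m)\log\kappa_i+m\log d_i\big)=0. $$
Since $0<m<2$, this forces $F\equiv0$. The poles $-\kappa_i$ are distinct, so $c=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{PR:HAB}}
We extend the $V_i$ by zero outside $B$.

\step{Step 1. Mixing the traps}
Let $\mathscr{T}$ be the set of $W\in\mathscr{B}^n$ for which there are $\eta_k\to0$ and $w_k\in\mathscr{B}$ with $L_i^{\eta_k}-w_k\to d_i\Delta-W_i$ for every $i$. If $W\in\mathscr{T}$ and $w\in\mathscr{B}$, then $W+w\mathbf{1}\in\mathscr{T}$. By a diagonal argument, $\mathscr{T}$ is closed in $\mathscr{B}^n$ for the convergence of the operators $d_i\Delta-W_i$. Lemma~\ref{LE:LARGE} thus shows that $\mathscr{T}$ is stable under addition of $(\rho\,d_is/(d_i+s))_i$.

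Now let $s$ tend boundedly a.e. to $\sigma\one_E$, where $E$ is bounded and measurable. Then take finite sums and uniform limits. We see that $\mathscr{T}$ is stable under addition of $(\rho'd_i/(d_i+\sigma))_i$ for any $\rho'\in\mathscr{B}$ and $\sigma>0$. Together with Lemma~\ref{LE:SMALL}, this shows that $\mathscr{T}$ contains all finite sums
$$ W_i=\sum_j\rho_j\frac{\kappa_i}{\kappa_i+\sigma_j}+\sum_j\rho_j'\frac{d_i}{d_i+\sigma_j'},\qquad\rho_j,\rho_j'\in\mathscr{B}. $$
The vector $-(V_1,\dots,V_n)$ is a combination, with coefficients $V_i^\pm\in\mathscr{B}$, of the basis vectors of $\R^n$ and their opposites. Applying Lemma~\ref{LE:CONE} to these $2n$ vectors, we get $V_i=b-W_i$, where $W\in\mathscr{T}$ and $b$ is a bounded function vanishing outside $B$. Hence, for every $H>0$,
$$ L_i^{\eta_k}+b-w_k-H\one_{\R^N\setminus B}\to d_i\Delta+V_i-H\one_{\R^N\setminus B}. $$

Fix $M\geq\max\{1,\sup b\}$. As $H\to\infty$, the resolvent at $M+1$ of the right-hand side converges strongly to $G:=(M+1-A_i)^{-1}$, extended by zero. This is the monotone convergence theorem for forms \cite{Simon}. Let $H=H_k$ tend to infinity slowly enough, and mollify $b-w_k-H_k\one_{\R^N\setminus B}$ on a small enough scale. We obtain smooth habitats $a_k\leq M$, with $a_k\leq-H_k$ outside a fixed ball, such that $G_k:=(M+1-A_{i,k})^{-1}\to G$ strongly for every $i$.

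\step{Step 2. Convergence in norm}
Let $f_k\rightharpoonup0$ in $L^2$ and $z_k:=G_kf_k$. By self-adjointness, $z_k\rightharpoonup0$. Moreover,
$$ (2\pi)^{-N}\int\psi_i^{\eta_k}|\widehat{z}_k|^2+\int(M+1-a_k)z_k^2=\langle f_k,z_k\rangle\leq C. $$
By \eqref{SYMB}, and since $H_k\to\infty$, both $|z_k|^2$ and $|\widehat{z}_k|^2$ are tight. So $(z_k)$ is precompact in $L^2$, and $z_k\to0$. As $G$ is compact, it follows that $G_k\to G$ in norm. The continuous functional calculus gives \eqref{NORM}.

\step{Step 3. Uniform estimates}
We claim that, for fixed $t>0$ and as $\eta\to0^+$,
\begin{align}
\|e^{tL_i^\eta}f\|_\infty\leq C_t\|f\|_2+o(1)\|f\|_\infty\quad\text{for all }f\in L^2\cap L^\infty. \label{FREE}
\end{align}
Let $J':=\min\{J,1\}\in L^1\cap L^2$, let $\beta$ be its mass and let $\nu:=t\kappa_i\eta^{-2}$. Splitting $J=J'+(J-J')$, we see that $e^{tL_i^\eta}f$ is the convolution of a probability measure with $e^{-\beta\nu}f+p\ast f$, where
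$$ \widehat{p}(\xi)=e^{-\beta\nu}\big(\exp(\nu\widehat{J'}(\eta\eps_i\xi))-1\big). $$
We have $\beta-\widehat{J'}(\xi)\geq c\min\{|\xi|^2,1\}$ for some $0<c\leq\beta$. Hence $|\widehat{p}(\xi)|\leq\exp(-ct\kappa_i\eps_i^2|\xi|^2)$ if $\eta\eps_i|\xi|\leq1$, and $|\widehat{p}(\xi)|\leq\nu e^{-c\nu}|\widehat{J'}(\eta\eps_i\xi)|$ otherwise. So $\|p\|_2$ stays bounded, which proves \eqref{FREE}.

Since $a_k\leq M$, we have $|e^{tA_{i,k}}f|\leq e^{Mt}e^{tL_i^{\eta_k}}|f|$. Let $\tau:=1/(2M)$. For $t\leq2\tau$, this gives $\|e^{tA_{i,k}}f\|_X\leq e\|f\|_X$. For $2\tau\leq t\leq1$, we write
$$ e^{tA_{i,k}}f=e^{\tau A_{i,k}}\big(e^{(t-\tau)A_i}f+g\big),\qquad g:=\big(e^{(t-\tau)A_{i,k}}-e^{(t-\tau)A_i}\big)f. $$
Here $\|g\|_2\leq o(1)\|f\|_2$ by \eqref{NORM}, and $\|g\|_\infty\leq(e^M+e^{M_0})\|f\|_\infty$. Using \eqref{FREE} at time $\tau$, we get
$$ \|e^{tA_{i,k}}f\|_\infty\leq2\|e^{(t-\tau)A_i}f\|_\infty+o(1)\|f\|_X,\qquad\|e^{tA_{i,k}}f\|_2\leq(e^{M_0}+o(1))\|f\|_2. $$
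Finally, $|e^{sA_i}f|\leq e^{M_0s}e^{sd_i\Delta}|f|$ and $1-\tau\geq1/2$. The usual bounds for the heat semigroup now give \eqref{SUP} for all large $k$, with $C_0$ independent of $M$. Discarding finitely many $k$ completes the proof.

\section{Reduction to a finite-dimensional system}\label{SE:RED}

A \emph{network} consists of the following data.
\begin{itemize}
\item A finite set $S$ of \emph{sites}, with volumes $\omega_s>0$.
\item A finite set $\cC$ of \emph{colonies}. A colony $\alpha$ has a phenotype $i(\alpha)$, a nonzero profile $\phi_\alpha:S\to[0,\infty)$ and a growth rate $r_\alpha\in\R$. Each phenotype has at least one colony, and the profiles of colonies of the same phenotype have disjoint supports.
\item A set of disjoint pairs of colonies, called \emph{links} and written $\alpha\sim\beta$. Linked colonies have the same phenotype.
\end{itemize}
Let $\mm_\alpha:=\sum_s\omega_s\phi_\alpha(s)^2$. The vector field $F$ of the network is defined on $\R^{\cC}$ by
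\begin{align}
\mm_\alpha\dot{p}_\alpha=\sum_{\beta\sim\alpha}(p_\beta-p_\alpha)+p_\alpha\Big(r_\alpha-\sum_s\omega_s\phi_\alpha(s)^2U_s\Big),\qquad U_s:=\sum_{\beta\in\cC}\phi_\beta(s)p_\beta. \label{NET}
\end{align}
We will recover \eqref{NET} from the system
\begin{align}
\partial_tv_i=\cA_iv_i-v_i\sum_jv_j,\qquad\cA_i:=\delta^{-1}(L_i^\eta+a). \label{RESC}
\end{align}
This is a rescaling of our problem: $v$ solves \eqref{RESC} if and only if $u(x,t)=\delta\eta^2v(\eta x,\delta\eta^2t)$ solves \eqref{SYS} in the habitat $\eta^2a(\eta x)$.

\subsection{The linear problem}
For a smooth bounded domain $T$, let $b_T$ denote a positive multiple of the \emph{square} of its first Dirichlet eigenfunction, extended by zero. Then $b_T\in C^{1,1}(\R^N)$, $-\Delta b_T\leq Cb_T$ and $b_T\leq C\,\mathrm{dist}(\cdot,\partial T)^2$. We represent the sites by balls $B_s$ with disjoint closures. By adjusting first the multiple and then the radius, we ensure that $\int b_{B_s}^2=\int b_{B_s}^3=\omega_s$. The functions $e_\alpha:=\sum_s\phi_\alpha(s)b_{B_s}$ then satisfy
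\begin{align}
\int e_\alpha^2=\mm_\alpha,\qquad\int e_\alpha^2e_\beta=\sum_s\omega_s\phi_\alpha(s)^2\phi_\beta(s). \label{MOM}
\end{align}
Let $\mathbf{e}_\alpha\in X^n$ have $e_\alpha$ in position $i(\alpha)$ and zero elsewhere. These vectors are orthogonal. Let $P_0$ be the orthogonal projection onto their span, and let $R$ be the linear part of \eqref{NET}, acting on this span.

\begin{lemma}\label{LE:LIN}
For all small $\delta>0$, there exist $\eta>0$ and a smooth habitat $a$ such that $\cA:=\mathrm{diag}(\cA_1,\dots,\cA_n)$ has a spectral projection $P$, with range in $X^n$, with the following properties as $\delta\to0^+$:
\begin{enumerate}
\item[(i)] $P\to P_0$ and $\cA P\to RP_0$ in the operator norm of $(L^2)^n$;
\item[(ii)] $\cA\leq-\gamma$ on $\ker P$, where $\gamma=\gamma(\delta)\to\infty$;
\item[(iii)] $\|Pf\|_X\leq C\|f\|_2$ and $\|e^{t\cA}(1-P)f\|_X\leq Ce^{-\gamma t}\|f\|_X$ for $t\geq0$ and $f\in X^n$, with $C$ independent of $\delta$.
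\end{enumerate}
\end{lemma}
\begin{proof}
We first build a local operator for each phenotype, and then apply Proposition~\ref{PR:HAB}.

\step{Step 1. Corridors}
Fix a phenotype $i$. In Steps 1 and 2, only its colonies and the sites they occupy are considered. List these sites colony by colony, with linked colonies next to each other. Since $N\geq2$, some smooth simple arc crosses each of the corresponding balls once, in this order. Thicken the pieces of the arc between consecutive balls. This gives smooth domains $T$ with disjoint closures, each overlapping two consecutive balls and at positive distance from the others.

We keep the domains that join two sites of one colony (\emph{inner corridors}) and those that join two linked colonies (\emph{outer corridors}). For an outer corridor $T$ between $B_s$ and $B_{s'}$, we normalize $b_T$ so that
\begin{align}
\inf\Big\{d_i\int_Tb_T^2|\nabla f|^2\ ;\ f\in H^1_{\mathrm{loc}}(T),\ f=0\text{ on }T\cap B_s,\ f=1\text{ on }T\cap B_{s'}\Big\}=1. \label{CAP}
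\end{align}
This is possible because the infimum is finite and, by Poincar\'e's inequality, positive.

Let $B$ be a ball containing the closures of all the balls and corridors of all phenotypes. Let $\varphi_B>0$ be its first Dirichlet eigenfunction, and set
$$ \Phi:=\sum_{i(\alpha)=i}e_\alpha+\delta^{1/4}\sum_{T\text{ inner}}b_T+\delta^{1/2}\sum_{T\text{ outer}}b_T+\delta\varphi_B, $$
$$ \varrho_i:=\sum_{i(\alpha)=i}\frac{r_\alpha}{\mm_\alpha}\one_{\{e_\alpha>0\}},\qquad V_i:=-d_i\frac{\Delta\Phi}{\Phi}+\delta\varrho_i. $$
Then $V_i\in L^\infty(B)$ and $V_i\leq M_0$, with $M_0$ independent of $\delta\in(0,1)$. Let $A_i:=d_i\Delta+V_i$, with Dirichlet conditions. The quadratic form of $\varrho_i-\delta^{-1}A_i$ is
$$ \cE_\delta(u)=\frac{d_i}{\delta}\int_B\Big(|\nabla u|^2+\frac{\Delta\Phi}{\Phi}u^2\Big)=\frac{d_i}{\delta}\int_B\Phi^2\,\Big|\nabla\frac{u}{\Phi}\Big|^2,\qquad u\in H_0^1(B). $$

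\step{Step 2. The limit form}
We claim that $\cE_\delta$ $\Gamma$-converges in $L^2(B)$ to the form $\cE$ given by
$$ \cE\Big(\sum_\alpha p_\alpha e_\alpha\Big):=\sum_{\text{links }\{\alpha,\beta\}}(p_\alpha-p_\beta)^2, $$
with $\cE:=\infty$ outside the span of the $e_\alpha$.

Suppose that $\|u_\delta\|_2$ and $\cE_\delta(u_\delta)$ are bounded. Since $-\Delta\Phi\leq C\Phi$, the family $(u_\delta)$ is bounded in $H_0^1(B)$, hence precompact in $L^2(B)$. Let $f_\delta:=u_\delta/\Phi$. The integral of $|\nabla f_\delta|^2$ over a compact set is $O(\delta)$ inside a ball $B_s$, $O(\delta^{1/2})$ inside an inner corridor, $O(1)$ inside an outer corridor, and $O(\delta^{-1})$ inside $B$. Also, $f_\delta$ is bounded in $L^2_{\mathrm{loc}}(B_s)$. By Poincar\'e's inequality, $f_\delta$ is bounded in $H^1_{\mathrm{loc}}(T)$ for every corridor, and $\delta^{1/2}f_\delta$ is bounded in $H^1_{\mathrm{loc}}(B)$. Along a subsequence, $f_\delta$ therefore tends to one constant $p_\alpha$ on all the balls of a colony $\alpha$, and $u_\delta=\Phi f_\delta\to u:=\sum p_\alpha e_\alpha$. Weak lower semicontinuity on the outer corridors and \eqref{CAP} give $\liminf\cE_\delta(u_\delta)\geq\cE(u)$.

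Conversely, let $u=\sum p_\alpha e_\alpha$. Choose $f^0\in C^\infty(\overline{B})$ equal to $p_\alpha$ on the balls and inner corridors of each colony $\alpha$. On an outer corridor $T$ between $\alpha$ and $\beta$, let $f_T$ be nearly optimal in \eqref{CAP}, with $0$ and $1$ replaced by $p_\alpha$ and $p_\beta$. By truncation, we may take $f_T$ bounded. With cut-off functions $\zeta_T\in C_c^\infty(T)$, set
$$ f:=f^0+\sum_{T\text{ outer}}\zeta_T(f_T-f^0)\in H^1(B). $$
Then $f=p_\alpha$ on the balls and inner corridors of $\alpha$. Hence $\Phi f\to u$ and $\cE_\delta(\Phi f)\to d_i\sum_{T\text{ outer}}\int b_T^2|\nabla f|^2$. As $b_T$ vanishes quadratically on $\partial T$, we can let $\zeta_T\uparrow1$ with $\int b_T^2|\nabla\zeta_T|^2\to0$. So this limit can be made arbitrarily close to $\cE(u)$, and the claim follows.

Now let $g_\delta\rightharpoonup g$ in $L^2(B)$ and $\lambda>\|\varrho_i\|_\infty$. By the claim and the precompactness, the minimizers of $\cE_\delta(u)+\int(\lambda-\varrho_i)u^2-2\langle g_\delta,u\rangle$ converge strongly to the minimizer of the limit functional. So the resolvents of $\delta^{-1}A_i$ converge in norm. By the functional calculus, $\mathrm{diag}(e^{A_i/\delta})\to e^RP_0$ in norm.

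\step{Step 3. Back to the nonlocal operators}
For each $\delta$, apply Proposition~\ref{PR:HAB} to $V_1,\dots,V_n$. Take $(\eta,a)=(\eta_k,a_k)$, with $k$ so large that $\|e^{\cA_i}-e^{A_i/\delta}\|_{L^2\to L^2}\leq\delta$ and $\eta^{-2}\kappa_i\geq2+\sup a$ for all $i$. Then $e^{\cA}\to e^RP_0$ in norm. Let $P$ be the spectral projection of $\cA$ on the half-line $(-1-\|R\|,\infty)$. Properties (i) and (ii) follow from the spectral theorem. Decreasing $\gamma$, we may assume that $e^{-\gamma\delta}\geq1/2$.

We prove (iii) one component at a time. Note that $\delta\cA_i$ satisfies \eqref{SUP}, with $C_0$ independent of $\delta$. Let $f$ be an eigenfunction of $\cA_i$ in the range of $P$. Its eigenvalue $\lambda$ stays bounded, so $\delta\lambda+\eta^{-2}\kappa_i-a\geq1$ for small $\delta$. Lemma~\ref{LE:REG} gives $f\in X$. Then \eqref{SUP} gives $(e^{\delta\lambda}-\frac14)\|f\|_\infty\leq C_0\|f\|_2$, which proves the first estimate.

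Next, let $f\in X$ belong to $\ker P$, and set $x_j:=\|e^{j\delta\cA_i}f\|_\infty$. By \eqref{SUP} and (ii),
$$ x_{j+1}\leq C_0e^{-\gamma\delta j}\|f\|_2+\tfrac14x_j. $$
By induction, $x_j\leq e^{-\gamma\delta j}(4C_0\|f\|_2+\|f\|_\infty)$. The first inequality in \eqref{SUP} covers the intermediate times.
\end{proof}

\subsection{The nonlinear problem}
Normally attracting manifolds are defined in the Appendix.

\begin{prop}\label{PR:REAL}
Suppose that $\cA$ satisfies the conclusions of Lemma~\ref{LE:LIN}, and let $\Lambda\subset(0,\infty)^{\cC}$ be a normally attracting manifold of \eqref{NET}. For small $\delta$, there exist a $C^1$ vector field $F_\delta$ on $\R^{\cC}$, an invariant manifold $\Lambda_\delta$ of $F_\delta$ and a $C^1$ embedding $\iota_\delta:\R^{\cC}\to X^n$ such that:
\begin{enumerate}
\item[(i)] as $\delta\to0^+$, $F_\delta\to F$ in $C^1$ near $\Lambda$, and $\Lambda_\delta\to\Lambda$ in $C^1$;
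\item[(ii)] uniformly on $\Lambda_\delta$, $\iota_\delta(p)$ is bounded in $X^n$ and $\|\iota_\delta(p)-\sum p_\alpha\mathbf{e}_\alpha\|_2\to0$;
\item[(iii)] $\iota_\delta$ maps the trajectories of $F_\delta$ in $\Lambda_\delta$ to positive solutions to \eqref{RESC}, and $\iota_\delta(\Lambda_\delta)$ is asymptotically stable in $X^n$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $O\subset\R^{\cC}$ be an open ball containing $\Lambda$. By Lemma~\ref{LE:LIN}(iii), there is $C_1$ independent of $\delta$ with $\|\sum p_\alpha P\mathbf{e}_\alpha\|_\infty\leq C_1$ for $p\in O$. In \eqref{RESC}, replace the nonlinearity by $\chi(v)\,v_i\sum_jv_j$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ for $|v|\leq C_1+2$. The new nonlinearity is a $C^1$ map of $X^n$ with bounded derivative. The truncated system still preserves nonnegativity.

Write $v=\sum p_\alpha P\mathbf{e}_\alpha+y$ with $y\in X^n\cap\ker P$. By Lemma~\ref{LE:LIN}, the truncated system becomes
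$$ \dot{p}=f(p,y),\qquad\dot{y}=\cA y+g(p,y), $$
and it satisfies the assumptions of Proposition~\ref{PR:INERT} with a constant independent of $\delta$. Let $h$ and $\Pi$ be given by that proposition, and set
$$ F_\delta(p):=f(p,h(p)),\qquad\iota_\delta(p):=\sum p_\alpha P\mathbf{e}_\alpha+h(p). $$
Since $\|h\|_{C^1(O)}=O(1/\gamma)$, the truncation is inactive near $\iota_\delta(O)$. There $f$ is a quadratic polynomial with bounded coefficients, so $F_\delta-f(\cdot,0)\to0$ in $C^1(O)$. Moreover, $P\mathbf{e}_\alpha$ is bounded in $L^\infty$ and tends to $\mathbf{e}_\alpha$ in $L^2$. By Lemma~\ref{LE:LIN}(i) and \eqref{MOM}, the coefficients of $f(\cdot,0)$ therefore converge to those of $F$. Hence $F_\delta\to F$ in $C^1(O)$, and Proposition~\ref{PR:PERS} provides $\Lambda_\delta$. This proves (i) and (ii). The manifold $\Lambda_\delta$ is asymptotically stable for $F_\delta$, so $\iota_\delta(\Lambda_\delta)$ is asymptotically stable by Proposition~\ref{PR:INERT}(ii).

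It remains to prove positivity. For $p\in O\cap[0,\infty)^{\cC}$, the function $\sum p_\alpha\mathbf{e}_\alpha$ is nonnegative. Its coordinates are $(p,y(p))$, with $y(p)$ bounded uniformly in $\delta$. So the continuous map $p\mapsto\Pi(p,y(p))$ is within $O(1/\gamma)$ of the identity. By Brouwer's theorem, its image contains $\Lambda_\delta$ when $\delta$ is small. Thus every trajectory in $\iota_\delta(\Lambda_\delta)$ is, at time $t\geq0$, within $Ce^{-\gamma t/2}$ of a nonnegative solution. The flow maps $\iota_\delta(\Lambda_\delta)$ onto itself, so letting $t\to\infty$ shows that all its points are nonnegative. Their components are nontrivial by (ii).
\end{proof}

\section{Exclusion, universality and directional selection}\label{SE:PROOF}

\subsection{Proof of Theorem~\ref{TH:GRAPH}}
We first rule out cycles. We then realize a given acyclic graph in a network, and transfer it to a habitat.

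\step{Step 1. There are no cycles}
Suppose that $j$ excludes $i$. Then $\lambda_i(a-\theta_j)\leq0$, since otherwise $i$ would survive by Proposition~\ref{PR:TWO}. Testing with $\theta_i$ and using H\"older's inequality, we get
$$ \int\theta_i^3\leq\int\theta_i^2\theta_j\leq\|\theta_i\|_3^2\,\|\theta_j\|_3. $$
Hence $\|\theta_i\|_3\leq\|\theta_j\|_3$, with equality only if $\theta_i=\theta_j$. In the latter case $(\theta_i/2,\theta_i/2)$ would be a positive steady state, which contradicts exclusion. So $\|\theta_i\|_3<\|\theta_j\|_3$, and (ii) implies (i).

\step{Step 2. Choice of the network}
Let $\mathcal{G}$ be acyclic. Relabel the phenotypes so that every arrow $j\to i$ has $j>i$. Let $s_{ii}:=0$. For $i\neq j$, let $s_{ij}:=1$ if $i$ and $j$ are joined by an arrow, and $s_{ij}:=-1$ otherwise. The matrix $(\min\{i,j\})$ is positive definite, and so is $(\min\{i,j\}+\tau s_{ij})$ for small $\tau>0$.

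Take $n+1$ sites of volume $1/(n+1)$, and equip $\R^S$ with the corresponding scalar product. There are vectors $\chi_1,\dots,\chi_n\in\R^S$ with zero mean whose Gram matrix is $(\min\{i,j\}+\tau s_{ij})$. They satisfy
$$ \|\chi_i-\chi_j\|^2=|i-j|-2\tau s_{ij}. $$
We give each phenotype a single colony, with no links, and for small $\mu>0$ we set
$$ \phi_i:=1+\mu\chi_i+\mu^2\big(i-\|\chi_i\|^2\big),\qquad r_i:=\sum_s\omega_s\phi_i(s)^3. $$
Expanding in $\mu$, we find for $i\neq j$ that
$$ I_{ij}:=\sum_s\omega_s\phi_i(s)^2\big(\phi_i(s)-\phi_j(s)\big)=\mu^2\big(i-j+\|\chi_i-\chi_j\|^2\big)+O(\mu^3). $$
The coefficient of $\mu^2$ is positive if $i>j$, and it equals $-2\tau s_{ij}$ if $i<j$. So we can fix $\mu$ such that $I_{ij}<0$ if $j\to i$ is an arrow, and $I_{ij}>0$ otherwise.

\step{Step 3. The invasion exponents}
Apply Lemma~\ref{LE:LIN} to this network. Its conclusions hold for each component separately. For phenotype $j$ alone, \eqref{NET} reads $\mm_j\dot{p}=r_jp(1-p)$, so Proposition~\ref{PR:REAL} applies with $\Lambda=\{1\}$. It shows that $j$ is viable for small $\delta$. It also shows that its steady state $\vartheta_j$, in the variables of \eqref{RESC}, is bounded in $L^\infty$ and tends to $e_j$ in $L^2$.

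The top eigenvalue of $\cA_i$ tends to $r_i/\mm_i$, a normalized eigenfunction $f_i$ tends to $e_i/\sqrt{\mm_i}$, and the rest of the spectrum lies below $-\gamma$. Since $\vartheta_j$ is bounded, the top of the spectrum of $\cA_i-\vartheta_j$ equals
$$ \langle\cA_if_i-\vartheta_jf_i,f_i\rangle+O(1/\gamma), $$
which tends to $I_{ij}/\mm_i$ by \eqref{MOM}. Fix a small $\delta$ and return to the original variables. Then $\lambda_i(a-\theta_j)$ has the sign of $I_{ij}$ for all $i\neq j$. By Proposition~\ref{PR:TWO}, $j$ excludes $i$ if $j\to i$ is an arrow, and $i$ and $j$ coexist if they are not joined. This proves Theorem~\ref{TH:GRAPH}.

\subsection{Proof of Theorem~\ref{TH:UNIV}}
We approximate $Y$ by a vector field of a special form, and we exhibit the latter as the slow dynamics of a network with three phenotypes.

\step{Step 1. A dense class of vector fields}
Embed $\cM$ in the interior of a compact cube $K\subset(0,1)^q$, and let $\pi$ be the nearest-point projection onto $\cM$. For large $H$, the manifold $\cM$ is normally attracting for the field $G^0(x):=Y(\pi(x))-H(x-\pi(x))$. We extend $G^0$ smoothly from a neighborhood of $\cM$ to $K$.

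Let $\Sigma(t):=(t+\sqrt{t^2+8q})/(4q)$, which is the positive root $y$ of $1+y(t-2qy)=0$. The functions $x\mapsto\Sigma(c-Q\cdot x)$, with $c\in\R$ and $Q\in[0,\infty)^q$, span a dense subspace of $C^1(K)$. Indeed, as in \cite{LLPS}, the closed span contains their derivatives with respect to $Q$ at $Q=0$. These are the functions $\pm\Sigma^{(|k|)}(c)\,x^k$, where $k$ is any multi-index. Since $\Sigma$ is not a polynomial, we obtain all monomials.

So we can approximate $G^0$ in $C^1(K)$, as closely as we wish, by a field
\begin{align}
G_j(x)=2x_j(1-x_j)\sum_{l=1}^{q'}D_{jl}\,\Sigma\Big(c_l-\sum_{k=1}^qQ_{kl}x_k\Big),\qquad1\leq j\leq q, \label{NEUR}
\end{align}
with $D_{jl},c_l\in\R$ and $Q_{kl}\geq0$.

\step{Step 2. Choice of the network}
Let $\mu>0$ be small. For each $j\leq q$, take a colony $j^+$ of phenotype $1$ and a colony $j^-$ of phenotype $2$. For each $l\leq q'$, take two linked colonies $l^\ast\sim l^\circ$ of phenotype $3$. The sites and the profiles are given in the table below, and all other values of the profiles are zero. The last column defines a reference density $\overline{U}_s$.
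$$
\begin{array}{l|c|cccc|c}
\text{site }s&\omega_s&\phi_{j^+}&\phi_{j^-}&\phi_{l^\ast}&\phi_{l^\circ}&\overline{U}_s\\ \hline
\text{home }j&\mu^{-7}&1&1&0&0&1\\
\text{input }(j,l)&1&Q_{jl}&0&1&0&0\\
\text{output }(j,l)&1&\mu^{-2}-\mu D_{jl}&\mu^{-2}&1&0&\mu^{-2}\\
\text{source }l&\mu^{-1}&0&0&0&1&1
\end{array}
$$
We set $r_\alpha:=\sum_s\omega_s\phi_\alpha(s)^2\overline{U}_s$, except that we add $c_l+1$ to this value when $\alpha=l^\ast$. We use the coordinates
$$ p_{j^+}=(1+\mu^3\nu_j)x_j,\qquad p_{j^-}=(1+\mu^3\nu_j)(1-x_j),\qquad p_{l^\ast}=y_l,\qquad p_{l^\circ}=z_l. $$
In the computation below, $O(\mu^k)$ denotes $\mu^k$ times a function of $(x,\nu,y,z,\mu)$ that is smooth up to $\mu=0$. On the four types of sites, $U_s-\overline{U}_s$ equals, respectively,
$$ \mu^3\nu_j,\qquad y_l+Q_{jl}x_j+O(\mu),\qquad y_l+O(\mu),\qquad z_l-1. $$
Let $\Theta_j^\pm:=\sum_s\omega_s\phi_{j^\pm}(s)^2(U_s-\overline{U}_s)$, so that $\dot{p}_{j^\pm}/p_{j^\pm}=-\Theta_j^\pm/\mm_{j^\pm}$. From the table,
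\begin{align*}
\Theta_j^-&=\mu^{-4}\Big(\nu_j+\sum_ly_l+O(\mu)\Big),&\mm_{j^-}&=\mu^{-7}\big(1+O(\mu^3)\big),\\
\Theta_j^+-\Theta_j^-&=-2\mu^{-1}\Big(\sum_lD_{jl}y_l+O(\mu)\Big),&\mm_{j^+}&=\mm_{j^-}\big(1+O(\mu^6)\big).
\end{align*}
We also have $\mm_{l^\ast}=2q$, $\mm_{l^\circ}=\mu^{-1}$ and $\dot{x}_j=x_j(1-x_j)(\dot{p}_{j^+}/p_{j^+}-\dot{p}_{j^-}/p_{j^-})$. Therefore \eqref{NET} becomes
\begin{align}
\left\{\begin{aligned}
\dot{x}_j&=2\mu^6x_j(1-x_j)\Big(\sum_lD_{jl}y_l+O(\mu)\Big),\\
\dot{\nu}_j&=-\nu_j-\sum_ly_l+O(\mu),\\
2q\,\dot{y}_l&=z_l+y_l\Big(c_l-\sum_kQ_{kl}x_k-2qy_l\Big)+O(\mu),\\
\dot{z}_l&=z_l(1-z_l)+O(\mu).
\end{aligned}\right. \label{FS}
\end{align}

\step{Step 3. The slow dynamics}
For $\mu=0$, system \eqref{FS} has the manifold of equilibria
$$ z_l=1,\qquad y_l=\Sigma\Big(c_l-\sum_kQ_{kl}x_k\Big),\qquad\nu_j=-\sum_ly_l. $$
Along it, the Jacobian matrix with respect to $(\nu,y,z)$ is triangular with negative diagonal entries. By Proposition~\ref{PR:SLOW}, for small $\mu$ there is a nearby locally invariant graph over $K$. On this graph, $\dot{x}=\mu^6G^\mu(x)$, where $G^\mu$ tends to the field \eqref{NEUR} in $C^1(K)$.

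Choose first $G$ and then $\mu$ so that $G^\mu$ is close enough to $G^0$. By Proposition~\ref{PR:PERS}, $G^\mu$ has a normally attracting manifold $\sigma(\cM)$, where $\sigma$ is $C^1$-close to the inclusion and $\pi\circ\sigma=\mathrm{id}$. The induced field $(D\pi\,G^\mu)\circ\sigma$ on $\cM$ is $C^1$-close to $Y$. We may thus assume that it lies in the interior of $\mathcal{U}$.

Let $\Lambda$ be the lift of $\sigma(\cM)$ to the graph. Within the graph, all the rates of the linearized flow are $O(\mu^6)$. Transversally to the graph, the linearized flow contracts at a rate independent of $\mu$. Hence, for small $\mu$, the manifold $\Lambda$ is normally attracting for the whole system \eqref{NET}. It lies in $(0,\infty)^{\cC}$. We now fix such a $\mu$.

\step{Step 4. Conclusion}
Apply Lemma~\ref{LE:LIN} and Proposition~\ref{PR:REAL}. The map $\widetilde{\pi}(p):=\pi(x(p))$ is smooth near $\Lambda$ and restricts to a $C^1$ diffeomorphism from $\Lambda$ onto $\cM$. For small $\delta$, the same is true on $\Lambda_\delta$, and the inverse $\sigma_\delta:\cM\to\Lambda_\delta$ converges in $C^1$ to the inverse on $\Lambda$. The field
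$$ \widetilde{Y}:=\mu^{-6}(D\widetilde{\pi}\,F_\delta)\circ\sigma_\delta $$
therefore converges in $C^1$ to $(D\pi\,G^\mu)\circ\sigma$. So $\widetilde{Y}\in\mathcal{U}$ for small $\delta$. Let $\iota$ be the embedding $\iota_\delta\circ\sigma_\delta$, written in the original variables, and let $c:=\mu^6\delta\eta^2$. Properties (i) and (ii) of Theorem~\ref{TH:UNIV} follow from Proposition~\ref{PR:REAL}(iii).

\subsection{Proof of Theorem~\ref{TH:QUAD}}
The symbol of $-L_i$ is $\psi_i(\xi)=\eps_i^{-m}(1-\widehat{J}(\eps_i\xi))$. Suppose that $\psi_2(\xi)<\psi_1(\xi)$ for all $\xi\neq0$, so that $\lambda_1\leq\lambda_2$. If phenotype $1$ is viable, then so is phenotype $2$, by Lemma~\ref{LE:SINGLE}. Moreover, $\lambda_1(a-\theta_2)\leq\lambda_2(a-\theta_2)\leq0$ by \eqref{GS}, while
$$ \lambda_2(a-\theta_1)\,\|\theta_1\|_2^2\geq\langle L_2\theta_1-L_1\theta_1,\theta_1\rangle>0. $$
By Proposition~\ref{PR:TWO}, phenotype $2$ excludes phenotype $1$. In case (ii) we have $\psi_1<\psi_2$ by assumption, and this argument applies with the roles exchanged. It remains to show that $\psi_2<\psi_1$ in case (i).

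The marginal density $t\mapsto\int_{\R^{N-1}}J(t,x')\dd x'$ is a nonincreasing function of $|t|$. This is clear if $J(x)=J_0(|x|)$ with $J_0$ nonincreasing. It is also true for any radial $J$ if $N\geq3$, since the marginal is proportional to $\int_{|t|}^\infty J_0(r)\,r\,(r^2-t^2)^{(N-3)/2}\dd r$. The marginal is thus a mixture of the uniform densities on the intervals $[-b,b]$, with respect to a probability measure $\nu$ on $(0,\infty)$. Consequently,
$$ \psi_i(\xi)=\eps_i^{2-m}|\xi|^2\int_0^\infty b^2g(b\,\eps_i|\xi|)\dd\nu(b),\qquad g(s):=\frac{s-\sin s}{s^3}. $$
We have $s^4g'(s)=3\sin s-s(2+\cos s)$. This is negative for $s>0$, because the function $s-3\sin s/(2+\cos s)$ vanishes at $0$ and has derivative $(1-\cos s)^2/(2+\cos s)^2$. So $g$ is positive and strictly decreasing. Since $m\geq2$ and $\eps_1<\eps_2$, we conclude that $\psi_2<\psi_1$.

\appendix

\section{}

We state here the three classical results on invariant manifolds that were used above.

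Let $\Lambda\subset\R^k$ be a compact $C^1$ submanifold without boundary, invariant under a $C^1$ vector field $F$. We call $\Lambda$ \emph{normally attracting} if there are $C>0$ and $0\leq\alpha<\beta$ with the following two properties. On $T\Lambda$, the linearized flow has norm at most $Ce^{\alpha|t|}$ for $t\in\R$. On the quotient bundle $T\R^k|_\Lambda/T\Lambda$, it has norm at most $Ce^{-\beta t}$ for $t\geq0$.

\begin{prop}[\cite{Fenichel71,HPS}]\label{PR:PERS}
A normally attracting manifold $\Lambda$ of $F$ is asymptotically stable. Every vector field $\widetilde{F}$ that is close enough to $F$ in $C^1$ near $\Lambda$ has a normally attracting manifold, which tends to $\Lambda$ in $C^1$ as $\widetilde{F}\to F$.
\end{prop}

\begin{prop}[\cite{Fenichel79}]\label{PR:SLOW}
Consider a smooth finite-dimensional system $\dot{x}=\mu f(x,y,\mu)$, $\dot{y}=g(x,y,\mu)$. Suppose that $g(x,y_0(x),0)=0$ near a compact cube $K$, with $y_0$ smooth, and that all eigenvalues of $\partial_yg(x,y_0(x),0)$ have negative real parts. Then, for small $\mu>0$, there is a locally invariant graph $y=y_\mu(x)$ over $K$, and $y_\mu\to y_0$ in $C^1(K)$. Transversally to this graph, the linearized flow contracts at an exponential rate independent of $\mu$.
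\end{prop}

\begin{prop}[\cite{CLL,CHT}]\label{PR:INERT}
Let $\mathcal{B}$ be a bounded operator on a Banach space $E$, with $\|e^{t\mathcal{B}}\|\leq Le^{-\gamma t}$ for $t\geq0$. On $\R^k\times E$, consider the system
$$ \dot{p}=f(p,y),\qquad\dot{y}=\mathcal{B}y+g(p,y), $$
where $f$ and $g$ are $C^1$, vanish at the origin and have derivatives bounded by $L$. There exist $\gamma_0$ and $C$, depending only on $L$, such that the following holds for $\gamma\geq\gamma_0$.
\begin{enumerate}
\item[(i)] There is a $C^1$ map $h:\R^k\to E$ with invariant graph, $h(0)=0$ and $\|Dh\|\leq C/\gamma$.
\item[(ii)] There is a continuous map $\Pi:\R^k\times E\to\R^k$ with $|\Pi(p,y)-p|\leq C\gamma^{-1}\|y-h(p)\|$. The solutions starting from $(p,y)$ and from the point of the graph above $\Pi(p,y)$ differ by at most $Ce^{-\gamma t/2}\|y-h(p)\|$ for all $t\geq0$.
\end{enumerate}
\end{prop}

\begin{remark}
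The dependence on $\gamma$ can be read from the Lyapunov-Perron construction. One has $h(p_0)=y(0)$, where
$$ p(t)=p_0+\int_0^tf\dd s,\qquad y(t)=\int_{-\infty}^te^{(t-s)\mathcal{B}}g\dd s\qquad(t\leq0). $$
In (ii), let $(\widetilde{p},\widetilde{y})$ be the difference of the two solutions, and let $\widetilde{f},\widetilde{g}$ be the corresponding increments of $f,g$. Then
$$ \widetilde{p}(t)=-\int_t^\infty\widetilde{f}\dd s,\qquad\widetilde{y}(t)=e^{t\mathcal{B}}\big(h(p+\widetilde{p}(0))-y\big)+\int_0^te^{(t-s)\mathcal{B}}\widetilde{g}\dd s\qquad(t\geq0). $$
For the supremum norm with weight $e^{\gamma t/2}$, both fixed point problems are contractions with constant $O(1/\gamma)$. This gives the stated bounds.
\end{remark}

\end{document}
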